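# Disappointment Aversion and Temporal-Difference Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner who reacts more strongly to bad surprises than to good ones comes to value a repeated reward as in Gul's theory of disappointment aversion. For streams of rewards a single learner no longer suffices. The leading model of distributional learning in the dopamine system therefore uses a population of such learners, who bootstrap from a distribution decoded from their reports. We give a convergence theory for this model. With an explicit decoder, a full population learns Gul's value of the total discounted reward almost surely, for every coefficient of disappointment aversion and in every finite-state task with bounded rewards. A population of $K$ units has asymptotic error $O(1/K)$ under every exact imputation strategy, once inconsistent reports are repaired. With our decoder it converges to a unique limit in finite-horizon tasks and, for large $K$, whenever rewards have bounded densities. Uniqueness fails in general: a two-state task can hold the population forever in either of two regimes.

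## 1 Introduction

In the theory of Gul (1991), a random utility $Z$ is worth the number $\mathbb E_\beta[Z]$ at which expected elation equals $1+\beta$ times expected disappointment. Bellini, Maccheroni, Mao, Wang, and Wu (2025, henceforth BMMWW) recognize this number as an expectile of Newey and Powell (1987), and they show how a brain could find it. Move an estimate toward each of a sequence of i.i.d. rewards, with a gain $1+\beta$ times larger after bad surprises. The estimate then converges almost surely to Gul's value of the reward.

The prediction-error account of dopamine behind this result, however, concerns *streams* of rewards. The quantity to be valued is then not observed in one step, and the learner must bootstrap from its own estimates. Three difficulties arise.

1. A single asymmetric learner who bootstraps does not learn Gul's value of the stream.
2. Rowland et al. (2019) use a population of learners instead, and Dabney et al. (2020) propose this as a model of dopamine neurons. At each step a distribution must be *imputed* from the reports of the population. An exact imputation exists only if the reports are the expectiles of some distribution, and learning need not preserve this property.
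3. To our knowledge, it has not been shown that such a population converges, or even that it approaches the right values.

We respond with the following contributions.

1. An explicit decoder, defined for all reports: the riskiest lottery consistent with them.
2. Almost-sure convergence to Gul's values for the full population, and an error bound for every finite population and every imputation strategy.
3. Conditions under which a finite population converges to a unique limit, and a two-state task in which it does not.

### 1.1 Outlook of the paper

#### 1.1.1 Beyond one-shot rewards

Let $U=\sum_n\gamma^nR_n$ with i.i.d. nondegenerate rewards, and let $\beta>0$. A single asymmetric learner who bootstraps arrives at the *recursive* value $\mathbb E_\beta[R]/(1-\gamma)$; see Mihatsch and Neuneier (2002), and Beggs (2022) for related recursive utilities. This learner pays a risk premium of order $(1-\gamma)^{-1}$, because disappointment is charged anew in every period. Gul's premium on the stream itself satisfies
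$$
\mathbb E[U]-\mathbb E_\beta[U]\le\frac{\beta}{2}\,\frac{\operatorname{sd}(R)}{\sqrt{1-\gamma^2}} .
$$
The gap reflects the preference for one-shot resolution of uncertainty studied by Dillenberger (2010). Our results show that communication among learners closes it.

#### 1.1.2 New convergence results

Our **first main result**, Theorem 2, is the sequential counterpart of the learning theorem of BMMWW: in a full population, unit $\beta$ converges almost surely to $\mathbb E_\beta[U]$. The **second**, Theorem 3, treats finite populations and arbitrary imputation strategies. The **third**, Theorems 4 and 5 together, concerns the uniqueness of the long-run outcome.

The closest results are the convergence theorems for categorical learning (Rowland et al., 2018) and quantile learning (Rowland et al., 2024). Both draw on contraction properties of a projected Bellman operator. Theorem 5 shows that our operator need not be a contraction in any metric. Other work avoids imputing from expectiles: Tano, Dayan, and Pouget (2020) and Wenliang et al. (2024) change the code, and Jullien et al. (2025) learn quantiles alongside the expectiles.

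We rely on order instead of contraction. Each report marks a point on a ray issuing from the mean, and the decoder takes the convex hull of these points. It is therefore monotone with respect to mean-preserving spreads.

Several tools are borrowed. Potentials of lotteries are used as in Chacon and Walsh (1976), and their link with expectiles is in Bellini, Klar, and Müller (2018). Suprema in the convex order are studied by Kertz and Rösler (2000) and used for robust aggregation by Mao, Wang, and Wu (2022). Our treatment of noise is in the spirit of Tsitsiklis (1994).

#### Synopsis

Asymmetric prediction errors provide a foundation for Gul's theory over time, provided that the learners pool what they know. All proofs are in the appendices.

## 2 Framework

Fix $\gamma\in(0,1)$. A *task* consists of:

- a finite set $\mathcal X$ of states;
- for each state $x$, a law $P_x$ of a triple $(R,\Gamma,Y)$, where $R$ is a reward in utility units, $Y$ is the next state, and $\Gamma\in\{0,\gamma\}$ is a discount factor, with $\Gamma=0$ ending the episode;
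- an interval $J=[a,b]$, of length $|J|>0$, such that $R+\Gamma J\subseteq J$ almost surely.

Such an interval exists whenever rewards are bounded. The *return* from $x$ is
$$U(x)=R_0+\Gamma_0R_1+\Gamma_0\Gamma_1R_2+\cdots\in J,$$
and its mean is $V(x)$.

It is convenient to replace $\beta\in(-1,\infty)$ by $s=\beta/(2+\beta)\in(-1,1)$, and to write $e_s=\mathbb E_\beta$. The function
$$\psi_s(\delta)=\delta-s|\delta|$$
is proportional to $\delta^+-(1+\beta)\delta^-$. Thus $e_s[Z]$ is the unique solution $v$ of $\mathbb E\,\psi_s(Z-v)=0$, that is, of
$$v=\mathbb E[Z]-s\,\mathbb E|Z-v|. \tag{1}$$
It is the expectile of level $(1-s)/2$.

A *population* is a set $S\subseteq(-1,1)$ containing the neutral unit $0$ and at least one other unit. We put $S^*=S\setminus\{0\}$ and $\bar S=S^*\cup\{-1,1\}$. For finite $S$, the *mesh* $\Delta$ is the largest gap between consecutive elements of $\bar S$. The *standard population* of odd size $K\ge3$ has levels $(2k-1)/(2K)$, $k=1,\dots,K$, and mesh $4/K$.

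At time $n$, unit $s$ holds a *report* $v_n(x,s)$ for each state $x$, and a *decoder* supplies a lottery $\eta_n(y)$ on $J$ for each state $y$. A state $X_n$ is visited. Given the past, $(R_n,\Gamma_n,Y_n)$ is drawn from $P_{X_n}$, and then $Z_n$ is drawn from $\eta_n(Y_n)$. With $G_n=R_n+\Gamma_nZ_n$, the reports are updated by
$$v_{n+1}(x,s)=v_n(x,s)+\alpha_n(x,s)\,\psi_s\big(G_n-v_n(x,s)\big). \tag{2}$$
The step sizes lie in $[0,1/2]$, vanish for $x\ne X_n$, and satisfy almost surely
$$\sum_n\alpha_n(x,s)=\infty,\qquad\sum_n\alpha_n(x,s)^2<\infty .$$
The visited state, the step sizes and the decoded lotteries may depend on the past in any measurable way. Initial reports lie in $J$. Each update is a convex combination of $v_n(x,s)$ and $G_n$, so all reports stay in $J$.

**Nota Bene.** One may average (2) over $Z_n$ instead of sampling it, as Rowland et al. (2019) do. No proof below changes.

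## 3 Decoding expectiled rewards

Given reports $v:S\to J$ at one state, set
$$m=v(0),\qquad d(s)=\Big(\frac{m-v(s)}{s}\Big)^+\ \ (s\in S^*),\qquad d(1)=m-a,\qquad d(-1)=b-m .$$
A lottery on $J$ is *consistent* with $v$ if its mean is $m$ and, for each $s\in S^*$, its value $e_s$ lies between $m$ and $m-sd(s)$. In words, no unit would assign it a premium larger in size than the one it reports. The reports are *feasible* if some lottery on $J$ has $e_s=v(s)$ for all $s\in S$.

The *potential* of a lottery $\eta$ is the function $\varphi_\eta(t)=\int|z-t|\,\eta(\mathrm dz)$. It determines the lottery.

**Proposition 1 (The cautious lottery).** *One lottery consistent with $v$ is a mean-preserving spread of all the others. Its potential is*
$$C_{m,d}(t)=\max_{|\sigma|\le1}\Big\{\sigma(t-m)+\inf_{s\in\bar S}(1+s\sigma)\,d(s)\Big\}. \tag{3}$$
*If $v$ is feasible, this lottery has $e_s=v(s)$ for all $s\in S$.*

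We call it the *cautious lottery* of $v$. The *cautious decoder* takes $\eta_n(y)$ to be the cautious lottery of $v_n(y,\cdot)$. For finite $S$, computing it amounts to taking the lower convex hull of the points $(m-sd(s),d(s))$, $s\in\bar S$.

An *imputation strategy*, in the sense of Rowland et al. (2019), selects a lottery with given feasible expectiles. We take these lotteries to be supported in $J$. Any such strategy extends to all reports by applying it to the expectiles of the cautious lottery. Accordingly, a decoder is *admissible* if $\eta_n(y)$ always has the same values $e_s$, $s\in S$, as the cautious lottery of $v_n(y,\cdot)$.

## 4 Expectiled reward over time

### 4.1 The full population

**Theorem 2 (Temporal-difference learning converges to expectiled return).** *Let $S=(-1,1)$ and use the cautious decoder. Suppose that step sizes and initial reports do not depend on $s$. Then, in every task, almost surely,*
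$$v_n\Big(x,\frac{\beta}{2+\beta}\Big)\longrightarrow\mathbb E_\beta[U(x)]\qquad\text{for all }x\in\mathcal X\text{ and all }\beta>-1,$$
*and $\eta_n(x)$ converges weakly to the law of $U(x)$.*

Each unit follows the rule of BMMWW, with a bootstrapped target in place of an observed reward. No unit is ever shown a realized return. The theorem needs no smoothness of rewards, no restriction on $\gamma<1$, and no separation of time scales between decoding and learning.

### 4.2 Finite populations

**Theorem 3 (Accuracy under every imputation strategy).** *Let $S$ be finite and the decoder admissible. Then, in every task, almost surely,*
$$\limsup_n\big|v_n(x,s)-e_s[U(x)]\big|\le\frac{|s|}{1-|s|}\cdot\frac{\gamma\,\Delta\,|J|}{1-\gamma}\qquad\text{for all }x\in\mathcal X,\ s\in S. \tag{4}$$

For a disappointment-averse unit in the standard population, the bound is
$$\frac{2\beta\gamma|J|}{(1-\gamma)K}.$$
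It does not involve the number of states. The imputation may be discontinuous or depend on the history, and different units may learn at different speeds.

**Remark.** Rowland et al. (2019) implement imputation by a least-squares fit, which need not be admissible when reports are infeasible. For such decoders our conclusion is conditional. For *any* decoder, (4) holds almost surely on the event that the fitting errors $e_s[\eta_n(y)]-v_n(y,s)$ tend to zero. We do not claim that this event has probability one.

## 5 More on finite populations

In this section $S$ is finite and the decoder is cautious. An array $v$ of reports is an *equilibrium* if the expected update vanishes, that is,
$$v(x,s)=e_s[R+\Gamma Z]\quad\text{under }P_x,\qquad x\in\mathcal X,\ s\in S,$$
where $Z$ is drawn from the cautious lottery of $v(Y,\cdot)$. The *recursive value* $\rho_s$ is the unique solution of $\rho_s(x)=e_s[R+\Gamma\rho_s(Y)]$.

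### 5.1 Convergence

A task is *acyclic* if the graph with an edge $x\to y$ whenever $P_x(\Gamma=\gamma,Y=y)>0$ has no cycle. It is *$L$-smooth* if, under each $P_x$ and conditionally on $(\Gamma,Y)$, the reward has a density bounded by $L$. Let $\Delta^\circ$ be the largest gap between consecutive elements of $S^*$.

**Theorem 4 (Convergence of finite populations).** *There are equilibria $v^-$ and $v^+$ such that every equilibrium, and almost surely every limit point of $(v_n)$, lies between them in each coordinate. For $s>0$,*
$$\rho_s(x)\le v^+(x,s)\le v^-(x,s)\le e_s[U(x)]. \tag{5}$$
*The equilibrium is unique, so that $v_n$ converges to it almost surely, in each of the following cases:*

*(i) the task is acyclic;*

*(ii) the task is $L$-smooth, $S$ has elements of both signs, and*
$$8L^2|J|^2\Delta^\circ\le(1-\gamma)\Big(1-\max_{s\in S}|s|\Big);$$

*(iii) the task is $L$-smooth for some $L$, and $S$ is the standard population of size $K\ge K_0$, where $K_0$ depends on the task.*

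By (5), a disappointment-averse unit never overvalues the stream in the long run. It also does at least as well as it would in isolation.

**Remark.** A little noise gives convergence in all tasks. Add to each reward an independent uniform variable on $[-r,r]$, and widen $J$ by $r/(1-\gamma)$ on each side. The task becomes $1/(2r)$-smooth, and each $e_s[U(x)]$ moves by at most $r/(1-\gamma)$. Now choose $S$ to be a fine grid in $[-1+\kappa,1-\kappa]$ and apply (ii) and (4). Given $\gamma$, $J$, $\beta$ and any accuracy, one finite population then converges almost surely in every task with these $\gamma$ and $J$, to within that accuracy of $\mathbb E_\beta[U]$.

### 5.2 Multiple regimes

Without smoothness, the limit can depend on the initial reports.

**Theorem 5 (Bistability).** *Let $S$ contain two units $s_1,s_2$ whose coefficients satisfy*
$$0<\beta_1<\beta_2,\qquad 1+\beta_1<\gamma^2(1+\beta_2).$$
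*Then there are a task with states $\{1,2\}$ and a number $c$ such that $v^+(1,s_1)<c<v^-(1,s_1)$.*

*Moreover, for each $p<1$ there is $\bar\alpha>0$ with the following property whenever $\sum_n\alpha_n(x,s)^2\le\bar\alpha$ for all $x,s$. Learning started from $v^-$ keeps $v_n(1,s_1)$ above $c$ forever with probability at least $p$. Learning started from $v^+$ keeps it below $c$ forever with probability at least $p$.*

The hypothesis holds for any two disappointment-averse units when $\gamma$ is near one. For any $\gamma$, it holds for all large standard populations.

The task has rare large gains and losses and pays zero otherwise. In the second regime, unit $s_2$ at one state amplifies the excess pessimism of unit $s_1$ at the other, and conversely.

Two questions remain open: whether $v_n$ always converges when equilibria are multiple, and whether some other imputation strategy has a unique equilibrium in every task.

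## Appendix A. Properties of potentials

We use the following standard facts.

- The potentials of lotteries on $J$ with mean $m$ are the convex functions on $\mathbb R$ that equal $|t-m|$ outside $(a,b)$. They are 1-Lipschitz.
- For equal means, $\eta'$ is a mean-preserving spread of $\eta$ if and only if $\varphi_\eta\le\varphi_{\eta'}$.
- Uniform convergence of potentials implies weak convergence of lotteries.

If $\varphi$ is 1-Lipschitz and $|s|<1$, then
$$u\mapsto u-\varphi(m-su)\quad\text{is increasing, with slopes at least }1-|s|. \tag{6}$$
For a potential $\varphi$ with mean $m$, let $d_\varphi(s)$ be the zero of this map. It is nondecreasing in $\varphi$ among potentials with mean $m$. By (1), $e_s=m-sd_\varphi(s)$ and $0\le d_\varphi(s)\le|J|$.

**Proof of Proposition 1.** Put $p_s=(m-sd(s),d(s))$ for $s\in\bar S$. The line $t\mapsto\sigma(t-m)+k$ lies weakly below $p_s$ if and only if $k\le(1+s\sigma)d(s)$. Hence
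$$C_{m,d}\ \text{ is the largest convex 1-Lipschitz function lying weakly below all the }p_s. \tag{7}$$
The function $|t-m|$ lies below these points, and $p_1=(a,m-a)$, $p_{-1}=(b,b-m)$. So $C_{m,d}=|t-m|$ outside $(a,b)$, and $C_{m,d}$ is a potential.

By (6), a lottery on $J$ with mean $m$ is consistent with $v$ exactly when its potential lies below all the $p_s$. This proves the first claim. If $v$ is feasible, some potential passes through all the $p_s$. By (7), so does $C_{m,d}$. ∎

For finite $S$, formula (3) shows that $C_{m,d}$ is nondecreasing in $(d(s))_{s\in S^*}$ and Lipschitz in $(m,d)$, uniformly in $t$. For a potential $\varphi$ with mean $m$, write $\Pi\varphi=C_{m,d_\varphi}$.

**Lemma 6.** *For finite $S$, we have $\varphi\le\Pi\varphi\le\varphi+\Delta|J|$.*

**Proof.** For a degenerate lottery, $\Pi\varphi=\varphi$. Otherwise the nodes $t_s=m-sd_\varphi(s)$, with $t_1=a$ and $t_{-1}=b$, are strictly decreasing in $s\in\bar S$. By (7), $\Pi\varphi$ is the linear interpolation of $\varphi$ at these nodes.

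Consider consecutive indices $s>s'$. Let $d,d'$ be the heights at the two nodes, $w$ the distance between the nodes, and $\sigma$ the slope of the chord. From $w=sd-s'd'$ and $d'-d=\sigma w$ we get
$$w(1+s\sigma)=(s-s')\,d'. \tag{8}$$
Therefore $w(1-|\sigma|)\le\Delta|J|$. Since $\varphi$ is 1-Lipschitz and meets the chord at its higher endpoint, the chord exceeds $\varphi$ by at most $w(1-|\sigma|)$. ∎

For a family $\varphi=(\varphi(y,\cdot))_{y\in\mathcal X}$ of potentials, let $T\varphi(x,\cdot)$ be the potential of $R+\Gamma Z$ under $P_x$, where $Z$ has potential $\varphi(Y,\cdot)$:
$$T\varphi(x,t)=\mathbb E_x\Big[1_{\{\Gamma=\gamma\}}\,\gamma\,\varphi\Big(Y,\frac{t-R}{\gamma}\Big)+1_{\{\Gamma=0\}}|t-R|\Big].$$
For a constant $k\ge0$,
$$\varphi\le\varphi'+k\quad\Longrightarrow\quad T\varphi\le T\varphi'+\gamma k .$$
The potentials $\varphi^*$ of the returns satisfy $T\varphi^*=\varphi^*$. Taking suprema of the differences gives
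$$
\begin{aligned}
\varphi\le T\varphi+k\ &\Longrightarrow\ \varphi\le\varphi^*+\frac{k}{1-\gamma},\\
\varphi\ge T\varphi-k\ &\Longrightarrow\ \varphi\ge\varphi^*-\frac{k}{1-\gamma}.
\end{aligned}\tag{9}
$$

Let $S$ be finite. For a nonnegative array $d$ on $\mathcal X\times S^*$, put
$$C_d(y,\cdot)=C_{V(y),d(y,\cdot)},\qquad F(d)(x,s)=d_{TC_d(x,\cdot)}(s).$$
The map $F$ is nondecreasing and takes values in $[0,|J|]$.

At an equilibrium the neutral reports solve the Bellman equation for $V$. Hence the equilibria are exactly the arrays $v=V-sd$ with $d=F(d)$. By the theorem of Tarski (1955), $F$ has a least fixed point $d^-$ and a greatest fixed point $d^+$, and
$$d\ge F(d)\ \Longrightarrow\ d\ge d^-,\qquad d\le F(d)\ \Longrightarrow\ d\le d^+. \tag{10}$$
We set $v^\pm=V-sd^\pm$.

## Appendix B. A comparison principle for learning

**Lemma 7.** *Let $u_{n+1}=u_n+\alpha_n(h_n+\varepsilon_n)$, where $(u_n)$ and $(h_n)$ are bounded, $0\le\alpha_n\to0$, $\sum\alpha_n=\infty$, and $\sum\alpha_n\varepsilon_n$ converges. Suppose that, for some $c$ and some $r>0$, the inequality $u_n>c$ implies $h_n\le-r$ for all large $n$. Then $\limsup u_n\le c$.*

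**Proof.** If $u_n>c$ for all large $n$, then $u_n\to-\infty$, which is impossible. So $u_k\le c$ infinitely often. Let $n$ be large with $u_n>c$, and let $k<n$ be the last time with $u_k\le c$. Then
$$u_n\le c+\alpha_k|h_k|+\Big|\sum_{j=k}^{n-1}\alpha_j\varepsilon_j\Big|. \tag{11}$$
As $n\to\infty$ we have $k\to\infty$, so the last two terms vanish. ∎

For finite $S$ and $s\in S^*$, define
$$u_n(x,s)=\frac{V(x)-v_n(x,s)}{s},\qquad \underline u=\liminf_n u_n,\qquad\overline u=\limsup_n u_n .$$
Let $C_n(y,\cdot)$ be the potential of the cautious lottery of $v_n(y,\cdot)$.

**Proposition 8.** *Let $S$ be finite, let the decoder be arbitrary, and fix $\epsilon\ge0$. Put $\bar\epsilon=\max\{\epsilon,\Delta|J|\}$. Consider the event that, uniformly in $y$ and $t$,*
$$e_0[\eta_n(y)]=v_n(y,0)+o(1),\qquad C_n-\epsilon-o(1)\le\varphi_{\eta_n}\le C_n+o(1). \tag{12}$$
*Almost surely on this event,*
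$$\limsup_n\big|v_n(x,s)-e_s[U(x)]\big|\le\frac{|s|}{1-|s|}\,\frac{\gamma\bar\epsilon}{1-\gamma},\qquad\limsup_n\|\varphi_{\eta_n}-\varphi^*\|_\infty\le\frac{\bar\epsilon}{1-\gamma}.$$
*If $\epsilon=0$, then also $d^-\le\underline u\le\overline u\le d^+$.*

**Proof.** Split each increment in (2) into its conditional mean and a noise term. The weighted noise sums are martingales with bounded increments and almost surely finite predictable quadratic variation. They therefore converge almost surely. Fix a path on which they converge and (12) holds. Let $m_n(x)$ be the mean of the lottery with potential $T\varphi_{\eta_n}(x,\cdot)$.

*The neutral unit.* The drift of $v_n(x,0)$ is $m_n(x)-v_n(x,0)$. Put $E=\max_x\limsup_n|v_n(x,0)-V(x)|$. By (12), $|m_n(x)-V(x)|\le\gamma E+o(1)$. Lemma 7 and its mirror image give $E\le\gamma E$. Hence $v_n(\cdot,0)\to V$ and $m_n\to V$.

*The other units.* The drift of $u_n=u_n(x,s)$ is
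$$h_n=T\varphi_{\eta_n}\big(x,V(x)-su_n\big)-u_n+\frac{V(x)-m_n(x)}{s}. \tag{13}$$
Since $h_n\ge-u_n+o(1)$, Lemma 7 gives $\underline u\ge0$. The decoder's inputs are $u_n^++o(1)$. By monotonicity and continuity of (3),
$$C_{\underline u}-\epsilon-o(1)\le\varphi_{\eta_n}\le C_{\overline u}+o(1). \tag{14}$$
Apply $T$ and substitute in (13). By (6) and Lemma 7, for every $x$ and $s\in S^*$,
$$\overline u\le TC_{\overline u}(x,V-s\overline u),\qquad\underline u\ge TC_{\underline u}(x,V-s\underline u)-\gamma\epsilon, \tag{15}$$
where the arguments $(x,s)$ of $\overline u$ and $\underline u$ are omitted. The first inequality says that $\overline u\le F(\overline u)$. For $\epsilon=0$, the second says that $\underline u\ge F(\underline u)$. The last claim now follows from (10).

*Accuracy.* By Lemma 6,
$$C_{\overline u}\le C_{F(\overline u)}=\Pi TC_{\overline u}\le TC_{\overline u}+\Delta|J| .$$
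By (15), the convex 1-Lipschitz function $TC_{\underline u}(x,\cdot)-\gamma\epsilon$ lies below all the points that define $C_{\underline u}(x,\cdot)$. Thus (7) gives $C_{\underline u}\ge TC_{\underline u}-\gamma\epsilon$. By (9),
$$C_{\overline u}\le\varphi^*+\frac{\bar\epsilon}{1-\gamma},\qquad C_{\underline u}\ge\varphi^*-\frac{\gamma\bar\epsilon}{1-\gamma}.$$
Together with (14), this proves the bound on potentials. Substituting in (15) yields
$$\overline u-\varphi^*(x,V-s\overline u)\le\frac{\gamma\bar\epsilon}{1-\gamma},\qquad\underline u-\varphi^*(x,V-s\underline u)\ge-\frac{\gamma\bar\epsilon}{1-\gamma}.$$
By (6), all limit points of $u_n(x,s)$ are within $\gamma\bar\epsilon/((1-\gamma)(1-|s|))$ of $d_{\varphi^*(x,\cdot)}(s)$. Multiplying by $|s|$ completes the proof. ∎

## Appendix C. Proofs of results in Section 4

**Proof of Theorem 2.** We compare the full population with finite subpopulations. Fix a state and omit it from the notation.

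*Pathwise regularity.* The map $(v,s)\mapsto v+\alpha\psi_s(G-v)$ is nondecreasing in $v$ and nonincreasing in $s$. Hence $v_n(s)$ is nonincreasing in $s$. The quantities $d_n(s)=(v_n(0)-v_n(s))/s$ satisfy
$$d_0(s)=0,\qquad d_{n+1}(s)=(1-\alpha_n)\,d_n(s)+\alpha_n|G_n-v_n(s)|, \tag{16}$$
so $0\le d_n(s)\le|J|$.

Fix $\kappa\in(0,1)$. We claim that, for nonzero $s,s'\in[-1+\kappa,1-\kappa]$,
$$|d_n(s)-d_n(s')|\le\frac{|J|}{\kappa}|s-s'|,\qquad|v_n(s)-v_n(s')|\le\frac{|J|}{\kappa}|s-s'|. \tag{17}$$
The first inequality at time $n$ implies the second, because
$$|sd_n(s)-s'd_n(s')|\le(1-\kappa)|d_n(s)-d_n(s')|+|J|\,|s-s'| .$$
By (16), the two together imply the first at time $n+1$. This proves (17) by induction.

*Comparison.* Let $S'$ be a finite population with extreme elements $\pm(1-\kappa)$, whose nonzero elements have gaps of at most $\kappa^2$. Its mesh is $\kappa$. Let $C'_n$ be the cautious potential computed from $S'$ alone. Dropping constraints raises (3), so $\varphi_{\eta_n}\le C'_n$.

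We show that $C'_n(v_n(s))\le d_n(s)+2\kappa|J|$ for all $s\in S^*$.

- If $|s|\le1-\kappa$, choose a nonzero $s'\in S'$ within $\kappa^2$ of $s$. The claim follows from $C'_n(v_n(s'))\le d_n(s')$, the Lipschitz property, and (17).
- If $s>s':=1-\kappa$, then $v_n(s)\le v_n(s')$, and
$$C'_n(v_n(s))\le d_n(s')+v_n(s')-v_n(s)=\kappa d_n(s')+sd_n(s)\le\kappa|J|+d_n(s).$$
- The case $s<-1+\kappa$ is symmetric.

By (7), $C'_n-2\kappa|J|\le\varphi_{\eta_n}$. The units of $S'$ therefore satisfy (12) with $\epsilon=2\kappa|J|$, and Proposition 8 applies to them.

Any given $s$ can be included in $S'$ once $\kappa$ is small. Letting $\kappa\to0$ along a sequence, we obtain almost surely $\varphi_{\eta_n}\to\varphi^*$ uniformly and $v_n(x,s)\to e_s[U(x)]$ for all rational $s$. Since $v_n(x,\cdot)$ is monotone and $e_s[U(x)]$ is continuous in $s$, the convergence extends to all $s$. ∎

**Proof of Theorem 3.** We first check that $\Pi C_n=C_n$. Lemma 6 gives $C_n\le\Pi C_n$. The reverse inequality holds because the cautious lottery is consistent with the reports and (3) is monotone.

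An admissible decoder has $\Pi\varphi_{\eta_n}=\Pi C_n=C_n$. By Lemma 6, (12) holds with $\epsilon=\Delta|J|$, and Proposition 8 gives (4).

For the remark following the theorem, note that vanishing fitting errors imply $\|\Pi\varphi_{\eta_n}-C_n\|_\infty\to0$, by continuity of (3). Thus (12) again holds with $\epsilon=\Delta|J|$. ∎

## Appendix D. Proofs of results in Section 5

**Proof of Theorem 4.** The first assertion follows from (10) and Proposition 8 with $\epsilon=0$.

*Proof of (5).* Let $v=V-sd$ be an equilibrium. Then $C_d=\Pi TC_d\ge TC_d$, so (9) gives $C_d\ge\varphi^*$. Hence $TC_d\ge\varphi^*$, and $v(x,s)\le e_s[U(x)]$ for $s>0$.

For $s>0$, the function $\psi_s$ is superadditive and positively homogeneous. The reports $v(y,\cdot)$ are feasible, so $\mathbb E[\psi_s(Z-v(Y,s))\mid R,\Gamma,Y]=0$. Therefore
$$0=\mathbb E_x\,\psi_s\big(R+\Gamma Z-v(x,s)\big)\ge\mathbb E_x\,\psi_s\big(R+\Gamma v(Y,s)-v(x,s)\big).$$
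This says that $v(x,s)\ge e_s[R+\Gamma v(Y,s)]$. The right side defines a monotone $\gamma$-contraction with fixed point $\rho_s$. Iterating it gives $v(\cdot,s)\ge\rho_s$.

*Case (i).* Backward induction on the graph determines the equilibrium uniquely.

*An estimate for smooth tasks.* Suppose that the task is $L$-smooth and that $S$ has elements of both signs. Put
$$\varphi^0=TC_{d^-},\qquad\varphi^1=TC_{d^+},\qquad\varphi^\lambda=(1-\lambda)\varphi^0+\lambda\varphi^1,\qquad D=\|\varphi^1-\varphi^0\|_\infty .$$
Then $\varphi^0\le\varphi^1$, $C_{d^-}=\Pi\varphi^0$, and $C_{d^+}=\Pi\varphi^1$. It suffices to prove $D=0$. Each $\varphi^\lambda(x,\cdot)$ is the potential of a lottery with density at most $L$, and so is continuously differentiable.

Fix a state, with mean $m$, and enumerate $S^*$ as $s_1>\dots>s_N$. For $\varphi=\varphi^\lambda$, define
$$d_j=d_\varphi(s_j),\qquad t_j=m-s_jd_j,\qquad H_j=d_j\big(1+s_j\varphi'(t_j)\big)>0 .$$
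Thus $H_j$ is the height at $m$ of the tangent at $t_j$. With dots denoting derivatives in $\lambda$, the implicit function theorem gives
$$\dot d_j=\dot\varphi(t_j)\,\frac{d_j}{H_j}\in\Big[0,\ D\,\frac{d_j}{H_j}\Big].$$

Let $\ell$ be a chord of $\Pi\varphi$ with slope $\sigma$ and height $I$ at $m$. If $t_j$ is one of its endpoints, then $I=(1+s_j\sigma)d_j$. Differentiating $\ell(t_j)=d_j$ gives
$$\dot\ell(t_j)=(1+s_j\sigma)\dot d_j\le D\,I/H_j .$$
At the endpoints $a$ and $b$ we have $\dot\ell=0$. Since $\dot\ell$ is affine, its maximum over a cell is attained at an endpoint. By (8), the cell $[t_j,t_{j+1}]$ has width at most $\Delta^\circ|J|^2/I$. We now bound the integral of $(\dot\ell-D)^+$ over each cell.

- On $[a,t_1]$, convexity and $t_1<m$ give $I\le H_1$, so the integral is zero. The same holds on $[t_N,b]$.
- If $t_{j+1}<m$, convexity gives $H_j\le I\le H_{j+1}$. The integral over $[t_j,t_{j+1}]$ is then at most $D\Delta^\circ|J|^2(1/H_j-1/H_{j+1})$. Cells to the right of $m$ are symmetric.
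- If $t_j<m<t_{j+1}$, the integral is at most $D\Delta^\circ|J|^2(1/H_j+1/H_{j+1})$.

These bounds telescope. On $J$, the function $\Pi\varphi^\lambda$ is the maximum of its chords, so it is Lipschitz in $\lambda$. Integrating in $\lambda$ yields, at every state,
$$\int\big(\Pi\varphi^1-\Pi\varphi^0-D\big)^+\mathrm dt\le\Lambda D,\qquad\Lambda:=\Delta^\circ|J|^2\sup_{x,\lambda}\Big(\frac1{H_1}+\frac1{H_N}\Big).$$
Conditionally on $(\Gamma,Y)$, the variable $(t-R)/\gamma$ has density at most $\gamma L$. Applying $T$ therefore gives
$$D\le\gamma D+\gamma^2L\Lambda D .$$
Hence $D=0$ whenever $L\Lambda\le1-\gamma$.

*Case (ii).* A density bounded by $L$ forces $d_j\ge1/(4L)$. Thus $H_j\ge(1-|s_j|)/(4L)$, and the hypothesis gives $L\Lambda\le1-\gamma$.

*Case (iii).* We show that $\Delta^\circ/H_1\to0$ as $K\to\infty$, uniformly in $x$ and $\lambda$. Changing the sign of rewards gives the same for $H_N$, so that $\Lambda\to0$.

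Let $\beta=2s_1/(1-s_1)$. Let $G$ have potential $\varphi^\lambda(x,\cdot)$, and put $q=P(G\le t_1)$. Since $\Delta^\circ=4(1-s_1)$,
$$H_1=d_1(1-s_1)(1+\beta q)\ge\frac{\Delta^\circ(1+\beta q)}{16L}.$$
It remains to show that $1+\beta q\to\infty$.

Let $z(x)=\operatorname{ess\,inf}U(x)$. Then $z(x)\le R+\Gamma z(Y)$ almost surely under $P_x$. Consequently $\rho_{s_1}\ge z$. Also,
$$k_x:=\mathbb E_x[R+\Gamma z(Y)]-z(x)>0,$$
because $R$ has a conditional density. At either equilibrium $v=v^\pm$, (5) gives $v(\cdot,s_1)\ge z$, and so
$$\big(z(x)-R-\Gamma Z\big)^+\le\Gamma\big(v(Y,s_1)-Z\big)^+ .$$
Any lottery $W$ satisfies $\beta\,\mathbb E(e_{s_1}[W]-W)^+=\mathbb E[W]-e_{s_1}[W]$. Applying this to $Z$ gives, for $\lambda\in\{0,1\}$ and hence by mixing for all $\lambda$,
$$\beta\,\mathbb E\big(z(x)-G\big)^+\le\mathbb E_x\big[\Gamma(V(Y)-z(Y))\big]=V(x)-z(x)-k_x .$$
The same identity gives $\beta\,\mathbb E(t_1-G)^+=V(x)-t_1$.

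The node $t_1$ lies between $v^+(x,s_1)$ and $v^-(x,s_1)$, so $z(x)\le t_1\le e_{s_1}[U(x)]$. Subtracting the last two relations, we obtain
$$\beta q\,(t_1-z(x))\ge k_x-(t_1-z(x)).$$
Therefore
$$(1+\beta q)\big(e_{s_1}[U(x)]-z(x)\big)\ge k_x .$$
As $K\to\infty$ we have $s_1\to1$ and $e_{s_1}[U(x)]\to z(x)$. Hence $1+\beta q\to\infty$, uniformly in $x$ and $\lambda$. ∎

**Proof of Theorem 5.** Throughout, $x\in\{1,2\}$ and $y$ denotes the other state. Put $\omega_x=1+\beta_x=(1+s_x)/(1-s_x)$. We construct arrays with $F(d^\circ)<d^\circ$ and $F(d^\sharp)>d^\sharp$, strictly in every coordinate, such that $d^\sharp(1,s_1)>d^\circ(1,s_1)$.

*Step 1: the task.* Choose $w$ slightly below $\omega_1/(\gamma^2\omega_2)<1$, so that
$$\gamma^2w\,\omega_2>1+w\beta_1. \tag{18}$$
Choose $h>\gamma$ with $\gamma wh\,\omega_2<\omega_1$. Set
$$w_1=w,\qquad w_2=1,\qquad(A_1,B_1)=(\omega_1,1),\qquad(A_2,B_2)=(h\omega_2,h).$$
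The numbers
$$g_x=A_x-\gamma w_xA_y,\qquad l_x=B_x-\gamma w_xB_y$$
are then positive. Put $c_x=A_x+B_x$ and $V_x=A_x-B_x=s_xc_x$.

The task has a small parameter $\zeta\ge0$, a large parameter $M$, and $J=[-M,M]$. At state $x$:

- with probability $(g_x-\zeta)/M$, the episode ends with reward $M$;
- with probability $(l_x-\zeta)/M$, it ends with reward $-M$;
- otherwise the reward is $0$, and the episode moves to $y$ with conditional probability $w_x$ and ends with conditional probability $1-w_x$.

Fix $d$ and let $M\to\infty$. Then $V(x)\to V_x$. For each $|\sigma|<1$, the terms $s=\pm1$ in (3) tend to infinity. Hence $C_d(y,\cdot)$ and $TC_d(x,\cdot)$ converge locally uniformly to
$$
\begin{aligned}
\phi_y(t)&=\max_{|\sigma|\le1}\Big\{\sigma(t-V_y)+\min_{s\in S^*}(1+s\sigma)d(y,s)\Big\},\\
\theta_x(t)&=\gamma w_x\phi_y(t/\gamma)+(1-w_x)|t|+g_x+l_x-2\zeta .
\end{aligned}
$$
By (6), $F(d)(x,s)$ converges to the root $F_\zeta(d)(x,s)$ of $u=\theta_x(V_x-su)$. This root is continuous in $\zeta$.

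*Step 2: the array $d^\circ$.* Let
$$d^\circ(x,s)=\max\Big\{\frac{2A_x}{1+s},\ \frac{2B_x}{1-s}\Big\},$$
which is the root of $u=|V_x-su|+c_x$. The corresponding points lie on the graph of $|t|+c_x$, and the point of unit $s_x$ is its vertex. At $d=d^\circ$ we therefore have $\phi_y(t)=|t|+c_y$ and $\theta_x(t)=|t|+c_x-2\zeta$. Thus $F_\zeta(d^\circ)<d^\circ$ for every $\zeta>0$.

*Step 3: the array $d^\sharp$.* Take $\zeta=0$ and fix $|\sigma|<1$. The function $s\mapsto(1+s\sigma)d^\circ(y,s)$ is strictly decreasing up to $s_y$ and strictly increasing afterwards. So, for $d$ near $d^\circ$, the minimum in $\phi_y$ at this $\sigma$ is attained at $s_y$. Writing $d(y,s_y)=c_y+\xi_y$, we get
$$\phi_y(t)\ge\sigma t+c_y+(1+s_y\sigma)\xi_y .$$
Using $|t|\ge-t$, it follows that
$$\theta_x(t)\ge c_x+\gamma w_x(1+s_y\sigma)\xi_y+\big(w_x(1+\sigma)-1\big)t .$$
Write $F_0(d)(x,s_x)=c_x+\xi'_x$ and evaluate this inequality at $t=-s_x\xi'_x$. The result is
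$$\xi'_x\ge k_x(\sigma)\,\xi_y,\qquad k_x(\sigma)=\frac{\gamma w_x(1+s_y\sigma)}{1-s_x+s_xw_x(1+\sigma)} .$$
By (18),
$$k_1(1)\,k_2(-1)=\frac{\gamma^2w\,\omega_2}{1+w\beta_1}>1 .$$
Choose $\sigma_1,\sigma_2\in(-1,1)$ with $k_1(\sigma_1)k_2(\sigma_2)>1$. Then choose small $\xi_1,\xi_2>0$ with $k_x(\sigma_x)\xi_y>\xi_x$ for both $x$.

Define $d^\sharp(x,s_x)=c_x+\xi_x$, and $d^\sharp=(1-r)d^\circ$ in all other coordinates, with $r>0$ small. We have just shown that $F_0(d^\sharp)>d^\sharp$ in the two coordinates $(x,s_x)$.

For the remaining coordinates, take $\sigma=\pm1$ in $\phi_y$ and use $d^\sharp\ge(1-r)d^\circ$. This gives
$$
\begin{aligned}
\theta_x(t)&\ge(t-V_x)+2(1-r)A_x+2rg_x,\\
\theta_x(t)&\ge(V_x-t)+2(1-r)B_x+2rl_x .
\end{aligned}
$$
Hence $F_0(d^\sharp)>(1-r)d^\circ$. Altogether, $F_0(d^\sharp)>d^\sharp$.

Now fix $\zeta>0$ small, and then $M$ large. In the resulting task, $F(d^\circ)<d^\circ$ and $F(d^\sharp)>d^\sharp$. By (10), $d^-\le d^\circ$ and $d^+\ge d^\sharp$. The first claim holds with $c=V(1)-s_1(c_1+\xi_1/2)$.

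*Step 4: trapping.* For $0<\delta<\xi_1/2$, consider the region
$$\mathcal R=\big\{\|v(\cdot,0)-V\|_\infty\le\delta,\quad u\le d^\circ+\delta\big\}.$$
Take $\delta$ small. By (13), (6), the monotonicity and Lipschitz continuity of (3), and $F(d^\circ)<d^\circ$, the drift of $u(x,s)$ is negative at all points of $\mathcal R$ where $u(x,s)\ge d^\circ(x,s)$. In $\mathcal R$, the drift of $v(x,0)$ points toward $V(x)$ whenever $|v(x,0)-V(x)|>\gamma\delta$.

Each constraint defining $\mathcal R$ thus has a buffer, of width at least $(1-\gamma)\delta$, in which the drift points inward. The equilibrium $v^-$ lies on the inner side of all buffers.

Drifts and noises are bounded. So, for small $\bar\alpha$, every drift step $\alpha_k|h_k|$ is less than $(1-\gamma)\delta/2$. By Doob's inequality, with probability at least $p$, all noise sums over all time intervals are also less than $(1-\gamma)\delta/2$. On this event, (11) shows by induction on $n$ that learning started from $v^-$ never leaves $\mathcal R$. In particular, $v_n(1,s_1)>c$ for all $n$.

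The same argument, with the constraints $u\ge d^\sharp-\delta$, applies to learning started from $v^+$. ∎
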